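\documentclass[11pt]{article}
\usepackage{a4,amssymb,amsthm,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sinc}{sinc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{On the size of the minimum in a problem of Ramachandra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be positive and increasing, and let
\[
m=\min_{|a_n|\le\Phi(n)}\int_0^H\Big|1+\sum_{n=2}^Na_nn^{it-1}\Big|^2dt .
\]
Andersson decided for which $\Phi$ this minimum tends to zero as $N\to\infty$. We determine its size. If $\Phi(2n)\ll\Phi(n)$, then uniformly in $N$ and $H$
\[
H=m+\frac2\pi\sum_{m+1/m\le n\le N}\frac{\log\Phi(n)}{n\log^2n}+O(1).
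\]
For every increasing $\Phi$ of polynomial growth the formula holds with an error logarithmic in the sum, and this error is optimal. Under a concavity condition we obtain an asymptotic formula for $\log(1/m)$. We also locate a second threshold, the convergence of $\sum\log\Phi(n)/(n\log^{3/2}n)$, and double the width of the region near $\Re s=1$ in which Andersson bounded short integrals of the Hurwitz zeta-function from below.
\end{abstract}

\tableofcontents

\section{A problem of Ramachandra}

\subsection{The original problem and its refinement}

Ramachandra \cite{Ram} asked whether $\int_0^H|1+\sum_{n=2}^Na_nn^{it}|^2dt$ must exceed any prescribed number once $H$ is large, whatever $N$ and the $a_n$ may be. Andersson \cite{A1} showed that it need not, even for coefficients of polynomial growth. For a positive increasing (by which we always mean nondecreasing) function $\Phi$ put
\[
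m=m_N(H)=\min_{|a_n|\le\Phi(n)}\int_0^H\Big|1+\sum_{n=2}^Na_nn^{it-1}\Big|^2dt,\qquad m_\infty(H)=\lim_{N\to\infty}m_N(H).
\]
Linear independence gives $m_N(H)>0$. The main theorem of \cite{A2} says that $m_\infty(H)>0$ exactly when
\begin{equation}
\sum_{n=2}^\infty\frac{\log\Phi(n)}{n\log^2n}\tag{$*$}
\end{equation}
converges. Neither half of its proof says how large the minimum is.

\subsection{Known quantitative results}

A theorem of Balasubramanian and Ramachandra \cite[Theorem 1]{BR} gives $m\ge(1-o(1))H-O(\log\log N)$ as $H\to\infty$, for $\Phi$ of polynomial growth. For $\Phi=1$ and small $H$, Andersson proved $\log(1/m_\infty(H))\ll H^{-1}\log(1/H)$; see \cite{A3} and \cite[Lemma 5]{A4}. For $\Phi(n)=n^\delta$ he obtained a lower bound independent of $N$ when $H$ is a little larger than $\frac{4\delta}\pi\log\log N$ \cite[Lemma 8]{A4}. We know of no corresponding upper bounds for $m$.

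\subsection{A formula for the minimum}

Our main result says that a section of the series $(*)$, multiplied by $2/\pi$, measures the difference between $H$ and $m$.

\begin{thm}\label{main}
Let $\Phi$ be positive, increasing and of at most polynomial growth. For $N\ge2$ and $H>0$ put $m=m_N(H)$ and
\[
S=\sum_{m+1/m\le n\le N}\frac{\log\Phi(n)}{n\log^2n}.
\]
The following statements hold, with constants depending only on $\Phi$.
\begin{enumerate}
\item[(i)] We have $-C\le H-m-\frac2\pi S\le C\log(2+|S|)$.
\item[(ii)] If $\Phi(2n)\ll\Phi(n)$, then $H=m+\frac2\pi S+O(1)$.
\item[(iii)] If $\Phi(n)=n^{o(1)}$, $H$ is fixed and $m\to0$ as $N\to\infty$, then $\frac2\pi S\to H$.
\end{enumerate}
The logarithm in (i) is optimal: for a suitable $\Phi$ and a suitable sequence of pairs $(N,H)$, the difference $H-m-\frac2\pi S$ tends to infinity and is $\gg\log(2+|S|)$.
\end{thm}

This contains the theorem of \cite{A2}. If $(*)$ diverges, it still diverges for $\min(\Phi(n),n)$, and the left inequality in (i) forces $m\to0$. If $(*)$ converges, then $\Phi(n)=n^{o(1)}$, and $m\to0$ would give $S\to0$, contrary to (iii).

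For $\Phi(n)=n^\delta$ with $\delta>0$ the formula reads
\[
H=m+\frac{2\delta}\pi\log^+\frac{\log N}{\log(m+1/m)}+O(1).
\]
So there is a transition at $H_0=\frac{2\delta}\pi\log\log N$, which takes place in a window of bounded length. We have $m\sim H-H_0$ as $H-H_0\to\infty$, whereas $\log(1/m)\asymp e^{-\pi H/(2\delta)}\log N$ for $C\le H\le H_0-C$.

Section \ref{asy} goes further when $m$ is small and gives asymptotic formulas for $\log(1/m)$. Section \ref{zeta} contains an application to zeta-functions.

\subsection{Sketch of proof}

As in \cite{A2} we test the Dirichlet polynomial against a function whose Fourier transform $F$ is small at the points $\log n$. The Paley--Wiener functions used there, and Ramachandra's kernel used in \cite{A4}, have transforms that decay on both half-axes. Decay on the positive half-axis is all that is needed, and it costs half as much exponential type. For the upper bounds we show that the extremal $F$ is small between the points $\log n$ as well, and then apply a reproducing formula modelled on the kernels of de Branges \cite{dB}. The construction of multipliers from subharmonic functions is the method of Beurling and Malliavin as presented by Koosis \cite{K2}; to pass to entire functions we make the standard use of H\"ormander's theorem.

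\section{Entire functions of exponential type}

\subsection{Notation}

Fix $A\ge1$ and an increasing function $\varphi$ on $[0,\infty)$ such that
\begin{equation}\label{stand}
0\le\varphi(x)\le Ax,\qquad|\log\Phi(n)-\varphi(\log n)|\le A\quad(n\ge2).
\end{equation}
This is possible for every $\Phi$ in Theorem \ref{main}. In case (ii), linear interpolation between the points $k\log2$ allows us to take $\varphi$ to be $A$-Lipschitz. Unless otherwise indicated, constants depend only on $A$. We write $z=x+iy$, $\sinc z=(\sin z)/z$ and
\[
a=\frac H2,\quad L=\log N,\quad X=\log\Big(m+\frac1m\Big),\quad J(Y)=\frac2\pi\int_{\min(Y,L)}^L\frac{\varphi(t)}{t^2}\,dt .
\]
By \eqref{stand} and comparison of the sum with the integral,
\begin{equation}\label{J}
0\le J(Y)-J(\lambda Y)\le A\log\lambda\quad(\lambda\ge1),\qquad\tfrac2\pi S=J(X)+O(1/X).
\end{equation}

``Of type $a$'' means entire and of exponential type at most $a$. Put
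\[
\|F\|^2=\frac1{2\pi}\int_\R|F|^2dx,\qquad\Sigma(F)=\sum_{n=2}^N\frac{\Phi(n)}n|F(\log n)| .
\]
If $F$ is of type $a$, then $|F|\le\sqrt{2a}\,\|F\|$ on $\R$. Let $P$ denote the Poisson integral in either half-plane. For $F$ of type $a$ and bounded on $\R$ we have \cite[Chapter III]{K1}
\begin{equation}\label{PJ}
\log|F(z)|\le a|y|+P[\log|F|](z).
\end{equation}

\subsection{Duality and sampling}

\begin{lem}\label{dual}
For $N\le\infty$, the number $\sqrt m$ is the maximum of $|F(0)|-\Sigma(F)$ over all $F$ of type $a$ with $\|F\|\le1$.
\end{lem}

\begin{proof}
The phases of the $a_n$ are free, so we may replace $[0,H]$ by $[-a,a]$. By the Hahn--Banach theorem the distance in $L^2(-a,a)$ from $-1$ to a convex balanced set $V$ is the maximum of $|\int f|-\sup_{p\in V}|\int fp|$ over $\|f\|_2\le1$. Put $F(z)=\int_{-a}^af(t)e^{izt}dt$ and use the Paley--Wiener theorem.
\end{proof}

\begin{lem}\label{samp}
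Let $F$ be entire, let $k\ge1$ be an integer, and suppose that $e^x\ge16k^2$ and $x+1\le L$. Then
\[
\max_{[x,x+1]}|F|\ll k^2\Big(e^{-\varphi(x)}\Sigma(F)+3^{-k}\max_{|z-x|=3}|F(z)|\Big).
\]
\end{lem}

\begin{proof}
The Taylor polynomial $p$ of $F$ at $x$ of degree $k$ differs from $F$ on $[x,x+1]$ by at most $3^{-k}\max_{|z-x|=3}|F|$. By Markov's inequality $|p|\ge\frac12\max_{[x,x+1]}|p|$ on a subinterval $I$ of length $1/(4k^2)$. Also $\sum_{\log n\in I}1/n\ge|I|-e^{-x}\gg k^{-2}$. Now sum $|p(\log n)|/n$ over $\log n\in I$, where $\Phi(n)\gg e^{\varphi(x)}$.
\end{proof}

\subsection{Test functions}

H\"ormander's theorem \cite[Theorem 4.4.2]{H} states that if $u$ is subharmonic in $\C$, the equation $\bar\partial w=g$ has a solution with
\begin{equation}\label{Hor}
\int_\C|w|^2e^{-2u}(1+|z|^2)^{-2}\le\int_\C|g|^2e^{-2u},
\end{equation}
whenever the right side is finite. Fix a smooth function $\chi$, supported in the unit disc and equal to $1$ for $|z|\le1/2$.

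\begin{lem}\label{atom}
Let $u$ be subharmonic in $\C$, with $u-\beta|y|$ bounded above for some $\beta\ge0$. Suppose that $|u|\le K$ in the unit disc, and that $u(z)\le u(t)+K$ for $t\in\R$ and $|z-t|\le(1+|t|)^{-5}$. Then there is a $G$ of type $\beta$ with $G(0)=1$, $G\ll_K1$ for $|z|\le1/2$, and $|G(x)|\ll_K(1+|x|)^8e^{u(x)}$ on $\R$.
\end{lem}

\begin{proof}
Solve $\bar\partial w=z^{-1}\bar\partial\chi$ and put $G=\chi-zw$. Then $G$ is entire, $G(0)=1$ and $\int|G|^2e^{-2u}(1+|z|^2)^{-3}\ll_K1$. All three bounds follow from the mean value inequality on discs.
\end{proof}

\begin{lem}\label{corr}
Let $R\ge1$.
\begin{enumerate}
\item[(a)] The function $s_R(z)=\sinc(2\sqrt{z+z^2/R})$ is of type $2/\sqrt R$. It satisfies $s_R(0)=1$, $|s_R(x)|\le(1+x)^{-1/2}$ for $x\ge0$, and $(1+|x|)|s_R(x)|\le e^{C\sqrt R}$ on $\R$.
\item[(b)] If $L\ge1$ and $\rho=\min(R,L)$, there is an $s$ of type $3\sqrt\rho/R$ with $s(0)=1$, $|s(x)|\le(1+x)^{-1/2}$ on $[\frac12,L]$, and $(1+|x|)|s(x)|\le e^{C\sqrt\rho\log(2R/\rho)}$ on $\R$.
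\end{enumerate}
\end{lem}

\begin{proof}
For (a) use $\sinc^2w\le(1+w^2/4)^{-1}$ for real $w$, and $|s_R|\le e^{\sqrt R}$ on $[-R,0]$. This gives (b) if $R\le L$. If $R>L$, let $d=\lceil\sqrt L\rceil$ and define a polynomial of degree $d$ by
\[
p(L\sin^2\theta)=\frac{\sin(2d+1)\theta}{(2d+1)\sin\theta}.
\]
Then $|p(x)|\le\min(1,(4x)^{-1/2})$ on $[0,L]$, so $|p(x)|\le(2+4|x|/L)^d$ on $\R$ by Chebyshev's inequality. Take $s(z)=p(z)\sinc^{d+1}(z/R)$.
\end{proof}

\section{Lower bounds for Dirichlet polynomials}

\subsection{A lower bound}

\begin{prop}\label{low}
We have $H\le m+J(X)+O(\log(2+J(X)))$, and the error is $O(1)$ if $\varphi$ is $A$-Lipschitz. In the situation of Theorem \ref{main}(iii), $\liminf J(X)\ge H$.
\end{prop}

\subsection{A one-sided multiplier}

\begin{lem}\label{mult}
Let $Y\ge1$ and $0<\eta\le A$, and suppose that $\varphi(x)\le\eta x$ for $x\ge Y$. Put $\Delta=\eta\log(2+J(Y)/\eta)$, or $\Delta=\eta$ if $\varphi$ is $\eta$-Lipschitz. There is a $G$ of type $\frac12J(Y)+O(\Delta)$ with $G(0)=1$, $G\ll1$ for $|z|\le1/2$, and
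\[
|G(x)|\ll(1+|x|)^8\quad(x\in\R),\qquad|G(x)|\ll x^8e^{-\varphi(x)}\quad(Y\le x\le L).
\]
\end{lem}

\begin{proof}
If $Y\ge L$ take $G=1$. Otherwise we construct a function $u$ for Lemma \ref{atom}. By homogeneity we may suppose that $\eta=1$ while doing so.

Put $x_k=2^kY$ and $\sigma_k=\int_Y^{x_k}\varphi(t)t^{-2}dt$, so that $0\le\sigma_{k+1}-\sigma_k\le1$. Let $k$ run from $0$ to the first index with $x_k\ge L$. The functions $\varphi_k(x)=\varphi(x)(1-|\log_2(x/x_k)|)^+$, extended by zero to $x\le0$, add up to $\varphi$ on $[Y,L]$, and
\[
\sum_k\int\frac{\varphi_k(t)}{t^2}dt\le\frac\pi2J(Y)+O(1),\qquad\operatorname{Var}\varphi_k\ll\varphi(2x_k)\ll x_k(\sigma_{k+2}-\sigma_{k+1}).
\]
Let $w_k=\frac18(1+c\sigma_k)^{-1}$, where $c$ is a small absolute constant; in the Lipschitz case let $w_k=\frac18(1+\sigma_k)^{-2}$. Let $\psi_k$ be the convolution of $x\mapsto\sup_{|t-x|\le w_kx_k}\varphi_k(t)$ with a standard nonnegative mollifier of radius $w_kx_k$. Then $\psi_k$ is supported in $[x_k/4,3x_k]$, and
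\[
\varphi_k\le\psi_k\le2x_k,\quad\psi_k'\ll\frac1{w_k},\quad\psi_k''\ll\frac1{w_k^2x_k},\quad\int(\psi_k-\varphi_k)\ll w_kx_k\operatorname{Var}\varphi_k .
\]
In the Lipschitz case both derivative bounds improve by a factor $w_k$. Hence $\psi=\sum\psi_k$ satisfies
\[
I:=\int\frac{\psi(t)}{t^2}dt\le\frac\pi2J(Y)+O\Big(1+\sum_kw_k(\sigma_{k+2}-\sigma_{k+1})\Big)=\frac\pi2J(Y)+O(\Delta).
\]
With $\delta_t\psi(x)=\psi(x+t)+\psi(x-t)-2\psi(x)$, the bounds on $\psi_k$ and its derivatives also give
\begin{equation}\label{second}
\int_0^\infty\frac{|\delta_t\psi_k(x)|}{t^2}dt\ll\frac1{w_k},\qquad\text{or }\ll\log\frac1{w_k}\text{ in the Lipschitz case}.
\end{equation}

Put $u=\frac1\pi(I+C_0)|y|-P\psi$. Thus
\begin{equation}\label{u}
u(x+iy)=-\psi(x)+\frac{|y|}\pi\Big(I+C_0-\int_0^\infty\frac{\delta_t\psi(x)}{t^2+y^2}dt\Big).
\end{equation}
This function is subharmonic if the bracket is nonnegative for $y=0$. For $x\le0$ the integral is then $\int\psi(t)(t-x)^{-2}dt\le I$. For $x>0$ we divide the $\psi_k$ into three groups.
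\begin{itemize}
\item Those with $x_k<x/8$ contribute $O(x_k^2/x^2)$ each to the integral.
\item Those with $x_k>8x$ contribute $\int\psi_k(t)t^{-2}dt+O(x/x_k)$ each.
\item At most seven remain. If $j$ is the least of their indices, then by \eqref{second} they contribute at most $\sigma_j+O(1)$, provided $c$ is small. This is at most $\sum_{k<j}\int\psi_k(t)t^{-2}dt+O(1)$.
\end{itemize}
The total is at most $I+O(1)$, so $u$ is subharmonic for a large absolute $C_0$.

Finally $1/w_k\ll(1+k)^2\ll x_k$, so $\psi'(x)\ll1+|x|$. For $|y|\le1$ the bracket in \eqref{u} is $O(1+|x|)$ too: the net contribution of $\psi_k$ to it is $O((1+|x|)/x_k)$ if $x_k>8(1+|x|)$, and $O(x_k)$ otherwise. Therefore Lemma \ref{atom} applies.
\end{proof}

\subsection{Proof of Proposition \ref{low}}

\emph{Case 1. The minimum is small.} Let $Y,\eta,\Delta,G$ be as in Lemma \ref{mult}, and let $B\ge1$ satisfy $\varphi(x)\le\eta x+B$ for all $x\ge0$. With $k=\lceil3\eta Y\rceil$ and $j=\lceil CB\rceil$ put
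\begin{equation}\label{Fsmall}
F(z)=G(z)\Big(\frac{\sinc(1+z/Y)}{\sinc1}\Big)^ks_Y(z)^j .
\end{equation}
Since $|\sinc(1+v)|\le e^{-\min(v,1)/3}\sinc1$ for $v\ge0$, we have $F(0)=1$ and
\begin{equation}\label{Fdecay}
|F(x)|\ll e^B(1+x)^{8-j/2}e^{-\varphi(x)}\qquad(0\le x\le L).
\end{equation}
So $\Sigma(F)\le1/2$ if the constant in $j$ is large. The type of $F$ is $\frac12J(Y)+O(\Delta+B/\sqrt Y)$, and $(1+x^2)|F(x)|\le e^{O(\eta Y+B\sqrt Y)}$ on $\R$. Lemma \ref{dual} shows that
\begin{equation}\label{impl}
H\ge J(Y)+C(\Delta+B/\sqrt Y)\quad\Longrightarrow\quad m\ge e^{-C(\eta Y+B\sqrt Y)}.
\end{equation}

Suppose that $m<1$ and that $X$ exceeds a large constant. Take $\eta=A$, $B=1$ and $Y=cX$ with $c$ small. Since $m\le2e^{-X}$, the conclusion of \eqref{impl} is false. Hence so is its hypothesis, and \eqref{J} gives the required inequality.

In the situation of (iii) we have $\varphi(x)=o(x)$ and $X\to\infty$. Take $Y=X$, any small fixed $\eta$, and $B=B(\eta)$. Again the conclusion of \eqref{impl} is false for large $N$, whence $H\le J(X)+C\eta\log(2+J(X)/\eta)+o(1)$. Letting $\eta\to0$ gives $\liminf J(X)\ge H$.

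\medskip\noindent\emph{Case 2. We have $m\gg1$.} Let $M=\max(m,M_0)$ with $M_0$ a large constant, and $Y=\frac13\log M$, so that $Y\asymp X$. Take $G$ from Lemma \ref{mult} with $\eta=A$, and put
\[
G_1(z)=G(z)\sinc^{10}(z)\sinc^{\lceil3Y\rceil}(ez/Y).
\]
This function is of type $\beta_1=\frac12J(X)+O(\Delta)$, and $|G_1(x)|\ll M^{-1}x^{-2}e^{-\varphi(x)}$ on $[Y,L]$. It is $O(1)$ on $\R$ and for $|z|\le1/2$, and $G_1(0)=1$. Therefore
\begin{equation}\label{even}
|G_1(x)|^2+|G_1(-x)|^2\le2+O(\min(x^2,1))\qquad(x\in\R).
\end{equation}
It suffices to prove that $\beta=a-\beta_1$ satisfies $2\beta\le M+O(1)$, so assume $2\beta>M$.

The set $\Lambda=\{\pm\log n:1\le n\le M^{1/3}\}$ is $M^{-1/3}$-separated. Hence the matrix $(\sinc\beta(\lambda-\mu))_{\lambda,\mu\in\Lambda}$ equals $\mathrm{Id}+E$ with $\|E\|\le2M^{2/3}/\beta\le1/2$. Let $e_0$ be the basis vector belonging to $\lambda=0$, let $(c_\lambda)=(\mathrm{Id}+E)^{-1}e_0$, and put
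\[
F_0(z)=\sinc\beta z,\qquad F_1(z)=\sum_{\lambda\in\Lambda}c_\lambda\sinc\beta(z-\lambda).
\]
Then $F_1$ is even, equals $1$ at $0$ and vanishes on the rest of $\Lambda$. Moreover
\[
\|F_1-F_0\|^2\ll\beta^{-1}|Ee_0|^2\ll M^{1/3}\beta^{-3}\ll\beta^{-2}.
\]
As $F_1-F_0$ vanishes at $0$, it is orthogonal to $F_0$. Thus $\|F_1\|^2=1/(2\beta)+O(\beta^{-2})$, and in particular $F_1\ll1$ on $\R$. Comparison with $F_0$ also gives $\int|F_1|^2\min(x^2,1)\,dx\ll\beta^{-2}$. By \eqref{even} and the decay of $G_1$,
\[
\|F_1G_1\|^2\le\frac1{2\beta}+O(\beta^{-2}),\qquad\Sigma(F_1G_1)\ll\frac1M .
\]
Now Lemma \ref{dual} gives $M\ge m\ge(1-O(1/M))(2\beta-O(1))$, as required.\qed

\section{Approximation by Dirichlet polynomials}

\subsection{An upper bound}

\begin{prop}\label{up}
We have $m+J(X)\le H+O(1)$. In the situation of Theorem \ref{main}(iii), $\limsup J(X)\le H$.
\end{prop}

Throughout this section $F$ is extremal in Lemma \ref{dual} and $\Sigma=\Sigma(F)$. Thus $\|F\|=1$ and $|F(0)|=\sqrt m+\Sigma$. Put $b=(H-J(1))^+$ and $X_1=C_1\log(b+2)$, where $C_1$ is a large constant. Define
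\[
\psi(x)=\big(\varphi(x-1)-10\log(b+x)\big)^+\quad(X_1\le x\le L),\qquad\psi(x)=0\quad\text{elsewhere}.
\]
For $r\ge X_1$ we have $\int_r^\infty t^{-2}\log(b+t)\,dt\ll1$. Hence, with constants independent of $C_1$,
\begin{equation}\label{psi}
\frac2\pi\int_r^\infty\frac{\psi(t)\,dt}{(t+r)^2}=\frac2\pi\int_r^\infty\frac{\psi(t)}{t^2}dt+O(1)=J(r)+O(1)\ge H-b-O(\log r).
\end{equation}

\subsection{Two lemmas on the extremal function}

\begin{lem}\label{boot}
If $C_1$ is large enough, then
\begin{align}
|F(x)|e^{\psi(x)}&\le(\Sigma+1)(b+x)^{-3}&&\text{whenever }\psi(x)>0,\label{b1}\\
|F(z)|&\le(\Sigma+1+|y|^{-1/2})\,e^{a|y|-P\psi(z)}&&\text{whenever }y\ne0.\label{b2}
\end{align}
\end{lem}

\begin{proof}
Let $B$ be the supremum of $|F|e^\psi$ on the set where $\psi>0$, or zero if that set is empty. Then $|F|e^\psi\le B+|F|$ on $\R$. By \eqref{PJ} and the inequalities of Jensen and Cauchy--Schwarz, \eqref{b2} holds with $B$ in place of $\Sigma+1$. By \eqref{psi},
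\[
a|y|-P\psi(z)\le|y|\big(b/2+O(\log r)\big)\qquad(|z|\le r,\ r\ge X_1).
\]
Averaging over unit discs, we get $|F(z)|\le(B+1)e^{O(b+t)}$ for $t\ge X_1$ and $|z-t|\le4$. If $C_1$ is large, Lemma \ref{samp} applies on $[t-1,t]$ with $k=\lceil(b+t)^3\rceil$ for all $t\in[X_1,L]$. Where $\psi(t)>0$ it gives
\[
|F(t)|e^{\psi(t)}\le C(b+t)^{-4}(\Sigma+B+1),
\]
with $C$ independent of $C_1$. Choose $C_1$ so that $X_1\ge2C$. Then $B\le\Sigma+1$, and both assertions follow.
\end{proof}

\begin{lem}\label{repr}
Let $\psi_1$ be measurable and supported in $[1,L]$, with $0\le\psi_1(t)\ll t$. If \eqref{b1} holds with $\psi_1$ in place of $\psi$, then
\[
\sqrt m\le\Big(\Big|H-\frac2\pi\int\frac{\psi_1(t)}{t^2}dt\Big|+O(1)\Big)^{1/2}+\frac1{(b+1)^2}.
\]
\end{lem}

\begin{proof}
Put $\beta=a-\frac1\pi\int\psi_1(t)t^{-2}dt$ and
\[
\Omega(z)=az-\frac z\pi\int\frac{\psi_1(t)\,dt}{t(t-z)}.
\]
For $y>0$ we have $\Im\Omega=ay-P\psi_1$. So $e^{i\Omega}$ has boundary values $e^{\psi_1+i\theta}$ with $\theta$ real, and $\theta(x)=\beta x+O(x^2)$ for $|x|\le1/2$. In particular
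\[
\int_\R\frac{\sin^2\theta(x)}{x^2}dx\le\pi|\beta|+O(1).
\]
The functions $F(z)e^{i\Omega(z)}$ and $\overline{F(\bar z)}e^{i\Omega(z)}$ lie in the Hardy space $H^2$ of the upper half-plane and are analytic at $0$. Every such function $g$ satisfies $\mathrm{p.v.}\int g(x)\,dx/x=\pi ig(0)$. Conjugating the second of these identities and subtracting it from the first, we obtain
\[
F(0)=\frac1\pi\int_\R F(x)e^{\psi_1(x)}\frac{\sin\theta(x)}x\,dx .
\]
By Cauchy--Schwarz the set where $\psi_1=0$ contributes at most $(2|\beta|+O(1))^{1/2}$. The rest contributes at most $(\Sigma+1)(b+1)^{-2}$. Now subtract $\Sigma$.
\end{proof}

\subsection{Proof of Proposition \ref{up}}

\emph{Case 1. $H\ge J(1)$.} By \eqref{J} and \eqref{psi} we have $\frac2\pi\int\psi(t)t^{-2}dt=J(\log(b+2))+O(1)$, and $H-J(\log(b+2))$ lies between $-O(1)$ and $O(b+1)$. Lemma \ref{repr} with $\psi_1=\psi$ therefore gives
\[
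m+J(\log(b+2))\le H+O(1).
\]
If $m\ge\sqrt b$, then $X\gg\log(b+2)$, and the claim follows from \eqref{J}. If $m<\sqrt b$, then $m+J(X)\le\sqrt b+J(1)+O(1)\le H+O(1)$.

\medskip\noindent\emph{Case 2. $H<J(1)$.} Now $b=0$. Since $m$ increases with $H$, Case 1 gives $m\ll1$. Average the logarithm of \eqref{b2} over the circle $|z|=r\ge1$, and use $|F(0)|\ge e^{-X/2}(\Sigma+1)$. The result is
\begin{equation}\label{circle}
\frac2\pi\int_0^\infty\frac{\psi(t)\,dt}{(t+r)^2}\le H+O\Big(\frac Xr\Big).
\end{equation}
The choice $r=2X$ gives $J(X)\le H+O(1)$.

In the situation of (iii), the pairs $(N,H)$ in Case 1 satisfy $J(X)\le J(1)\le H$ for large $N$. For those in Case 2 take $r=\lambda X$ with $\lambda\ge1$ fixed. As $\varphi(t)=o(t)$ and $X\to\infty$, the left side of \eqref{circle} is at least $J(X)-o(1)$. Let $\lambda\to\infty$.\qed

\subsection{Proof of Theorem \ref{main}}

Parts (i)--(iii) follow from Propositions \ref{low} and \ref{up} and \eqref{J}.

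For the last assertion let $\varphi=0$ on $[0,1)$, let $\varphi(x-1)=2^k$ for $2^k\le x<2^{k+1}$ and $k\ge1$, and let $\Phi(n)=e^{\varphi(\log n)}$. Let $N\to\infty$ and $H=J(1)+b$, where $b=\sqrt{\log L}$.

For $b\le k\le\log_2L-1$ put $r_k=c2^k/k$, with $c$ a small constant. Take a point $\xi\in[2^k-r_k,2^k)$, and average the logarithm of \eqref{b2} over the circle $|z-\xi|=2r_k$. By \eqref{psi}, the part of $P\psi$ coming from $t\ge2^{k+2}$ is at least $a|y|-O(kr_k)$ on this circle. On $[2^{k-1},2^k)$ we have $\psi=2^{k-1}-O(k)$, and on $[2^k,2^{k+1})$ we have $\psi=2^k-O(k)$. The two intervals together have harmonic measure $1-o(1)$. The second has harmonic measure at least $\frac12-o(1)$ where $\Re z\ge2^k$, and this is at least a third of the circle. Consequently
\[
\log\frac{|F(\xi)|}{\Sigma+1}\le-\Big(\frac76-O(c)-o(1)\Big)2^{k-1}\le-\frac87\,2^{k-1}.
\]
So \eqref{b1} remains true if we increase $\psi$ by $\frac18\,2^{k-1}$ on each interval $[2^k-r_k,2^k)$. This increases $\int\psi(t)t^{-2}dt$ by an amount of order $\sum1/k\asymp\log\log L$. Before the increase, $H-\frac2\pi\int\psi(t)t^{-2}dt$ was $b+O(\log\log b)$. Lemma \ref{repr} thus gives $m\le b-c'\log\log L$ with $c'>0$. Since $\frac2\pi S\le J(1)+O(1)\ll\log L$, we get
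\[
H-m-\tfrac2\pi S\gg\log\log L\gg\log(2+|S|).\qquad\qed
\]

\section{Asymptotic versions of the refined problem}\label{asy}

\subsection{Statement of the results}

Suppose first that the function $\varphi$ in \eqref{stand} is concave and not identically zero, and that $N$ is finite. For $R>0$ and $U>L$ put
\[
Q(z)=\sqrt{\frac{z(z+R)(z-U)}{z-L}},\qquad D(x)=\int_0^x\frac{\varphi'(t)}{\sqrt t}dt,
\]
where $Q$ is analytic in the upper half-plane and positive on $(0,L)$. We shall see that the equations
\begin{equation}\label{RU}
\int_0^L\frac{\varphi'(t)}{Q(t)}dt=\frac{\pi H}2,\qquad\int_0^L(2t+R+L-U)\frac{\varphi'(t)}{Q(t)}dt=0
\end{equation}
have exactly one solution $(R,U)$. For this solution let $\rho=\min(R,L)$ and
\begin{equation}\label{ell}
\ell=\frac1\pi\int_0^R\!\!\int_0^L\frac{|Q(-v)|\,\varphi'(t)}{Q(t)(v+t)}\,dt\,dv .
\end{equation}

\begin{thm}\label{conc}
If $\varphi$ is concave and $D(\rho)$ exceeds a constant depending on $A$, then
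\[
\log\frac1m=2\ell+O\Big(\frac\ell{D(\rho)}+\log(2+H)\Big).
\]
\end{thm}

For $\varphi(x)=\delta x$ the numbers $R,U,\ell$ are proportional to $L$. So for $\Phi(n)=n^\delta$ and fixed $H$ we obtain the exact exponent:
\[
m_N(H)=N^{-\kappa}e^{O_{\delta,H}(\sqrt{\log N})},
\]
where $\kappa>0$ is the value of $2\ell$ for $L=1$. For smaller $\Phi$ the answer is a Legendre transform. Matsaev and Sodin \cite{MS} found asymptotics of a similar shape in related problems of Dyn'kin.

\begin{cor}\label{leg}
Let $\varphi$ be concave, with $\varphi(x)=o(x)$ and $D(\infty)=\infty$. Then
\[
\log\frac1m\sim\mathcal L:=\sup_{r>0}\,r\Big(\int_0^L\frac{\varphi(t)\,dt}{t^{3/2}(t+r)^{1/2}}-\frac{\pi H}2\Big)
\]
in both of the following cases: $(*)$ diverges, $H$ is fixed and $N\to\infty$; or $(*)$ converges, $N=\infty$ and $H\to0$.
\end{cor}

When $D(\infty)$ is finite, the individual frequencies $\log n$ affect the main term, but concavity is no longer needed. Let $\tau$ be the supremum of all $c\ge0$ for which
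\[
\inf_{N,\ |a_n|\le\Phi(n)}\ \max_{0\le t\le c}\Big|1+\sum_{n=2}^N\frac{a_n}n\cos\big(t\sqrt{\log n}\big)\Big|=0 .
\]

\begin{thm}\label{slow}
For every $\Phi$ as in Theorem \ref{main} we have $\tau>0$ and
\[
\lim_{H\to0}H\log\frac1{m_\infty(H)}=\frac{\pi\tau^2}2 .
\]
The limit is finite if and only if $\displaystyle\sum_{n=2}^\infty\frac{\log\Phi(n)}{n\log^{3/2}n}$ converges.
\end{thm}

The passage from $\log n$ to $\sqrt{\log n}$ is analogous to the transmutation between the Schr\"odinger and wave equations in control theory \cite{Mi}. We do not evaluate $\tau$. For nonconcave $\varphi$ with $\tau=\infty$ we have no asymptotic formula for $\log(1/m)$ beyond what Theorem \ref{main} gives.

\subsection{A maximum principle}

\begin{lem}\label{maxp}
Let $E\subset\R$ be closed, and let $h$ be continuous in $\C$ and harmonic off $E\cup[0,L]$. Suppose that
\[
h(0)=0,\qquad|h(z)|\le K(1+|z|)^2,\qquad h(x)\ge-\varphi(x-1)-K\quad(1\le x\le L).
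\]
Let $F$ be entire, with $F(0)=1$, $Fe^{-h}$ bounded in $\C$ and $|F|\le e^h$ on $E$. If $L_0(A,K)\le L\le\infty$, then
\[
|F(z)|\ll_K\Sigma(F)(1+|z|)^7e^{h(z)}\qquad(z\in\C).
\]
\end{lem}

\begin{proof}
Let $B=\sup_{[0,L]}|F(x)|e^{-h(x)}(1+x)^{-7}$, so that $1\le B<\infty$. Let $\omega$ be the sum of $\log|1+z|$ and the Green function of $\C\setminus[0,L]$ with pole at $-1$. It is harmonic and nonnegative off $[0,L]$, and equals $\log(1+x)$ on $[0,L]$. Comparison with the case $L=1$ gives $\omega\le\log(1+|z|)+O(1)$. By the maximum principle for subharmonic functions bounded above,
\[
|F|\le Be^{h+7\omega}\ll B(1+|z|)^7e^h .
\]

It remains to show that $B\ll_K\Sigma(F)$ for large $L$. Otherwise there is a sequence of examples, with the same $A$ and $K$, such that $L\to\infty$ and $G=F/B$ satisfies $\Sigma(G)\to0$. We have $\log|G(z)|\le C(1+|z|)^2$ uniformly. Lemma \ref{samp} with $k=\lceil x^3\rceil$ gives $|G(x)|\ll x^6e^{-\varphi(x-1)}$ for large $x\le L$. Hence the supremum defining $B$ is attained in a fixed bounded interval, on which $\max|G|\gg1$. A subsequence of the $G$ therefore converges to a nonzero entire function of finite order that vanishes at $\log n$ for all $n\ge2$. This contradicts Jensen's formula.
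\end{proof}

\subsection{Proof of Theorem \ref{conc}}

\subsubsection{The extremal subharmonic function}

For the moment let $R>0$ and $U>L$ be arbitrary. Let $\beta$ be the mass and $\bar t$ the centre of mass of the measure $\varphi'(t)\,dt/(\pi Q(t))$ on $[0,L]$. Increasing $R$ multiplies this measure by an increasing function of $t$, and increasing $U$ multiplies it by a decreasing one. So $\bar t$ increases with $R$ and decreases with $U$. The second equation in \eqref{RU} reads $U=L+R+2\bar t$. It thus has a unique solution $U(R)\in(L+R,3L+R)$, which is continuous and increasing in $R$. Along this curve $\beta$ decreases strictly from $\infty$ to $0$. Hence \eqref{RU} has exactly one solution.

Still for arbitrary $R$ and $U$, define $\Theta$ in the upper half-plane by
\[
\Theta'(z)=\frac{Q(z)}\pi\int_0^L\frac{\varphi'(t)\,dt}{Q(t)(z-t)},\qquad\Theta(0)=0,
\]
and put $u(x+iy)=\Im\Theta(x+i|y|)$. For $R\ge1$, $0<t<L$ and $y>0$ we have
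\[
\Big|\frac{Q(z)}{Q(t)}\Big|^2\le\frac{|z|}t(1+|z|)\Big(1+\frac L{|z-L|}\Big)\le\frac{3|z|^2(1+|z|)}{ty}.
\]
Since $0\le\varphi'\le A$ and $\int_0^\infty t^{-1/2}|z-t|^{-1}dt\ll|z|^{-1/2}\log(2|z|/y)$, this gives
\[
\Theta'(z)\ll(1+|z|)^{1/2}(|z|/y)^{3/4}.
\]
(For $R<1$ the constant depends on $R$.) So $\Theta$ is continuous up to $\R$ and $\Theta(z)\ll|z|(1+|z|)^{1/2}$. Also $u$ varies by $O(1)$ on each disc $|z-t|\le(1+|t|)^{-5}$ with $t\in\R$.

Away from the four branch points, $\Theta$ is locally absolutely continuous on $\R$ and the Plemelj formulas apply. They give the following.
\begin{itemize}
\item On $(-\infty,-R)$ and $(U,\infty)$ we have $\Theta'>0$. So $u$ takes constant values $\ell_1$ and $\ell_2$ there, and $\ell_1$ is the integral \eqref{ell}.
\item On $(-R,0)$ and $(L,U)$ the derivative $\Theta'$ is purely imaginary. So $u$ is harmonic across these intervals. It decreases on the first and increases on the second.
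\item On $[0,L]$ we have $u=-\varphi$. The function $g(t)=\varphi'(t)(L-t)/\sqrt{(t+R)(U-t)}$ decreases, and the Hilbert transform of $(t(L-t))^{-1/2}$ vanishes on $(0,L)$. Therefore, almost everywhere,
\[
\Re\Theta'(x)=\frac{Q(x)}\pi\int_0^L\frac{g(t)-g(x)}{x-t}\,\frac{dt}{\sqrt{t(L-t)}}\ge0 .
\]
\end{itemize}
Thus $\Re\Theta$ increases on $\R$, which means that $u$ is subharmonic. At infinity $\Theta'(z)=\beta+\beta(2\bar t+R+L-U)/(2z)+O(|z|^{-2})$. Hence $u-\beta|y|$ is bounded, and
\begin{equation}\label{levels}
\ell_1-\ell_2=\tfrac\pi2\beta\,(2\bar t+R+L-U).
\end{equation}
For the solution of \eqref{RU} we have $\beta=a$ and $\ell_1=\ell_2=\ell$.

\subsubsection{Comparison with the minimum}

Let $(R,U)$ now be that solution, and write $D=D(\rho)$. As $D\le2A\sqrt\rho$, the number $\rho$ is large. For $t\le\rho/2$ we have $1/Q(t)\gg\sqrt{\rho/t}/R$. For $\rho/4\le v\le R/2$ we have $|Q(-v)|\gg R$. Also $D(\rho/2)\ge D/2$. These three facts hold whatever the size of $\rho$, and they give
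\begin{equation}\label{size}
\int_0^{\rho/2}\frac{\varphi'(t)}{Q(t)}dt\gg\frac{D\sqrt\rho}R,\qquad\ell\gg D\sqrt\rho\,\log\frac{2R}\rho .
\end{equation}

Let $s$ be the function in Lemma \ref{corr}(b), and $j$ a large constant. By \eqref{size}, $(1+|x|)^j|s(x)|^j\le e^{O(\ell/D)}$ on $\R$. Put $\eps=C_2/D$, with $C_2$ large in terms of $j$; we may assume $\eps\le1$. Keep $U$ fixed, replace $R$ by $R_\pm=R(1+\eps)^{\pm1}$, and mark the resulting quantities by $\pm$. The first bound in \eqref{size} gives
\[
\beta_++3j\sqrt\rho/R\le a\le\beta_--3j\sqrt\rho/R .
\]
The substitution $v=Rv'$ in \eqref{ell} shows that $\ell_1/R^2$ decreases with $R$. Together with \eqref{levels} this gives
\[
\ell_2^+\le\ell_1^+\le(1+\eps)^2\ell,\qquad\ell_2^-\ge\ell_1^-\ge(1+\eps)^{-2}\ell .
\]

Let $G$ be given by Lemma \ref{atom} for $u_+$. Then $Gs^j$ is of type $a$ and equals $1$ at $0$. If $j$ is large, $\Sigma(Gs^j)\le1/2$ and $\|Gs^j\|\le e^{\ell+O(\ell/D)}$. By Lemma \ref{dual}, $\log(1/m)\le2\ell+O(\ell/D)$.

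Conversely, Lemma \ref{dual} provides an $F$ of type $a$ with
\begin{equation}\label{ext}
F(0)=1,\qquad\Sigma(F)\le1,\qquad|F|\le\sqrt{H/m}\ \text{ on }\R .
\end{equation}
Then $Fs^j$ is of type $\beta_-$ and $\Sigma(Fs^j)\le(1+\log2)^{-j/2}$. If $|Fs^j|\le e^{\ell_1^-}$ held on $\R$, Lemma \ref{maxp} with $h=u_-$ and $z=0$ would give $\Sigma(Fs^j)\gg1$, with a constant independent of $j$. This is false for large $j$. Hence $\log(H/m)\ge2\ell-O(\ell/D)$.\qed

\subsection{Proof of Corollary \ref{leg}}

In the second case $m$ and $\mathcal L$ are the limits of their values for finite $N$, so we may take $N$ finite and growing sufficiently fast as $H\to0$. Since
\[
D(L)=\frac{\varphi(L)}{\sqrt L}+\frac12\int_0^L\frac{\varphi(t)}{t^{3/2}}dt=o(\sqrt L),
\]
we then have $D(L)=o(a\sqrt L)$ and $\mathcal L\to\infty$ in both cases.

Write $I(r)$ for the integral in the definition of $\mathcal L$. As $I(r)\le2D(L)/\sqrt r$, only values $r=o(L)$ matter in the supremum. Likewise $\pi a\le D(L)/\sqrt R$ and $\pi a\bar t\le\varphi(L)\le\sqrt LD(L)$. So $R=o(L)$ and $U-L=o(L)$.

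Integrate $\Theta(z)/(z\sqrt{z(z+r)})$ around a large upper half-disc and take imaginary parts. This gives
\[
\int_{\R\setminus[-r,0]}\frac{u(t)\,dt}{|t|\sqrt{t(t+r)}}+\pi a=\int_{-r}^0\frac{\Re\Theta(t)\,dt}{t\sqrt{|t|(t+r)}}\ge0,
\]
with equality for $r=R$. The kernel on the left has integral $2/r$ over $(-\infty,-r)$, and $u\le\ell$ on $\R$. Hence $\ell(2/r+1/L)\ge I(r)-\pi a$, and so $2\ell\ge(1-o(1))\mathcal L$. For $r=R$, use $u\ge-\varphi(L)$ on $[L,U]$ and $u\ge0$ beyond $U$. We get
\[
2\ell\le\mathcal L+\frac{R\varphi(L)}L\cdot\frac{U-L}L=\mathcal L+o(\ell),
\]
because $R\varphi(L)/L\le\varphi(R)\le\sqrt RD(R)\ll\ell$ by concavity and \eqref{size}. Thus $2\ell\sim\mathcal L$.

Finally, the bounds $|Q(-v)|\le2\sqrt{vR}$ and $Q(t)\ge\sqrt{tR}$ in \eqref{ell} give $\ell\le2AR$. Hence $R\to\infty$ and $D(\rho)\to\infty$, and Theorem \ref{conc} applies.\qed

\subsection{Proof of Theorem \ref{slow}}

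Here $N=\infty$, and constants may depend on all fixed data. Call an even function $g$ of exponential type \emph{admissible} if it is bounded on $\R$, $g(0)=1$ and $\Sigma(g(\sqrt z))<1$. By the Hahn--Banach theorem in $C[0,c]$, the number $\tau$ is the infimum of the types of admissible functions. (To write such a $g$ as a cosine transform, first multiply it by $\sinc\eps w$.)

\subsubsection{The size of $\tau$}

Suppose there were admissible functions $g$ of types $c\to0$. Apply Lemma \ref{maxp} to $g(\sqrt z)$, with $h=c|\Im\sqrt z|$ and $E$ empty. A subsequence would converge to a polynomial $F$ with $F(0)=1$ and $\Sigma(F)\le1$. This is impossible because $\sum1/n$ diverges. So $\tau>0$.

If $g$ is admissible, Lemma \ref{samp} gives $|g(\sqrt x)|\ll x^4e^{-\varphi(x-1)}$ for large $x$. The logarithmic integral of $g$ converges by \eqref{PJ}, so $\int_1^\infty\varphi(x)x^{-3/2}dx<\infty$. This is equivalent to the convergence of the series in the theorem.

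Conversely, suppose that this integral converges. We use the classical product construction for the Paley--Wiener theorem. Let $t_k$ be the infimum of the $w\ge0$ with $\varphi(w^2)+10\log(1+w)\ge k$. Then $\sum1/t_k<\infty$. For $k_0$ large, $g_\eps(w)=\prod_{k\ge k_0}\sinc(ew/t_k)$ is of type $\eps$, and
\begin{equation}\label{geps}
|g_\eps(w)|\le1,\qquad|g_\eps(w)|\ll(1+|w|)^{-10}e^{-\varphi(w^2)}\qquad(w\in\R).
\end{equation}
By dominated convergence a high power of $g_\eps$ is admissible. So $\tau<\infty$.

\subsubsection{The limit}

For $a,c>0$ put
\[
h_a(z)=\Im\int_0^{x+i|y|}\sqrt{a^2+\frac{c^2}{4w}}\,dw,
\]
with the principal square root. The integrand has nonnegative real part and differs from $c/(2\sqrt w)$ by at most $a$. Hence $h_a$ is subharmonic and
\begin{equation}\label{ha}
\big|h_a(z)-c|\Im\sqrt z|\big|\le a|z|,\qquad|\nabla h_a|\le a+\frac c{2\sqrt{|z|}}.
\end{equation}
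Further, $h_a$ vanishes on $[0,\infty)$, equals $\pi c^2/(8a)$ on $E=(-\infty,-c^2/(4a^2)]$, and is harmonic elsewhere. On $\R$ it lies between these two values, and $h_a-a|y|$ is bounded in $\C$.

Suppose that $m_\infty(H)\ge e^{-\pi c^2/(2H)}$ along a sequence $H\to0$. Then the functions \eqref{ext} satisfy the hypotheses of Lemma \ref{maxp} with $h=h_a$. A subsequence converges to an $F$ with $F(0)=1$, $\Sigma(F)\le1$ and $|F(z)|\ll(1+|z|)^7e^{c|\Im\sqrt z|}$. So $F(w^2)\sinc^{14}(\eps w)$ is admissible for every $\eps>0$, and $\tau\le c$. This proves that the lower limit is at least $\pi\tau^2/2$.

Now let $c>\tau$, let $g$ be admissible of type $c_0<c$, and put $F_0(z)=g(\sqrt z)$ and $\chi_a(z)=\chi(az)$. By \eqref{ha}, as $a\to0$,
\[
\int_\C|F_0\bar\partial\chi_a|^2e^{-2h_a}\ll\int_{|z|<1}\exp\big(-2(c-c_0)|\Im\sqrt z|/\sqrt a\big)\longrightarrow0 .
\]
Solve $\bar\partial w=F_0\bar\partial\chi_a$ as in \eqref{Hor}, and put $F_a=\chi_aF_0-w$. Then $F_a\to F_0$ locally uniformly, and $\int|F_a|^2e^{-2h_a}(1+|z|^2)^{-2}\ll1$. So $F_a$ is of type $a$, and $|F_a(x)|\ll(1+x^2)e^{h_a(x)}$ on $\R$.

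The function $G_a(z)=F_a(z)g_\eps(\sqrt{z+a^2z^2})$ is of type $(1+\eps)a$. By \eqref{geps} and dominated convergence, $\liminf(|G_a(0)|-\Sigma(G_a))\ge1-\Sigma(F_0)>0$. The second factor is at most $e^{\eps/(2a)}$ on $[-a^{-2},0]$, and \eqref{geps} applies to it on the rest of $\R$. Hence
\[
\log\|G_a\|\le\frac{\pi c^2}{8a}+\frac\eps{2a}+O\Big(\log\frac1a\Big).
\]
Lemma \ref{dual}, for the interval of length $2(1+\eps)a$, shows that the upper limit is at most $(1+\eps)(\pi c^2/2+2\eps)$. Let $\eps\to0$ and $c\to\tau$.\qed

\section{An application to zeta-functions}\label{zeta}

In \cite[Theorem 3]{A4} the following estimate is proved with $\pi/4$ in place of $\pi/2$, and with a lower bound of order $(H/200)^{7/(6\eps H)}$.

\begin{thm}
Let $0<\alpha\le1$, $0<\eps<1$ and $0<H\le1$. For $T\ge T_0(\alpha,\eps,H)$ we have, with an absolute constant $C$,
\[
\int_T^{T+H}|\zeta(\sigma+it,\alpha)|\,dt\ge e^{-C/(\eps H)}\qquad\text{whenever}\quad1-\frac\pi2\cdot\frac{(1-\eps)H}{\log\log T}\le\sigma\le2 .
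\]
\end{thm}

\begin{proof}
Write $1-\eta$ for the lower limit for $\sigma$. Let $F$ be the function \eqref{Fsmall} for $\varphi(x)=\eta x$, $A=B=1$, $L=\log(1+T/\alpha)$ and $Y=C_3(\eps H)^{-2}$. Here $J(Y)\le(1-\eps+o(1))H$ and $\Delta=\eta=o(1)$ as $T\to\infty$. So $F$ is of type $a$ if $C_3$ and $T$ are large. Thus $F(x)=\int_{-a}^af(t)e^{-ixt}dt$, where $|f|\le\int|F|\le e^{O(1/(\eps H))}$.

Put $\lambda_n=\log(1+n/\alpha)\ge\log(n+1)$. By \eqref{Fdecay}, $\sum_{1\le n\le T}e^{-\sigma\lambda_n}|F(\lambda_n)|\le1/2$ if $j$ is a large absolute constant. For $s=\sigma+i(T+a+t)$ and $|t|\le a$ we have \cite[Chapter III, \S2]{KV}
\[
\alpha^s\zeta(s,\alpha)=1+\sum_{1\le n\le T}e^{-\lambda_ns}+o(1).
\]
Hence $|\int_{-a}^af(t)\alpha^s\zeta(s,\alpha)\,dt|\ge1/2-o(1)$. Since $|\alpha^s|\le1$, the theorem follows.
\end{proof}

\begin{rem}
No argument that uses only the size of the coefficients can go beyond $\pi/2$. Indeed, let $\Phi(n)=n^\eta$ with $\eta=(1+\eps)\pi H/(2\log\log N)$, and let $N\to\infty$. For each fixed $r\ge2$, inequality \eqref{circle} gives $\eps H\le O((X+\log r)/r)+o(1)$. Hence $X\to\infty$, and as $m\le H$ this means that $m\to0$.
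\end{rem}

\begin{thebibliography}{99}
\bibitem{A1} J. Andersson, Disproof of some conjectures of K. Ramachandra, \emph{Hardy--Ramanujan J.} 22 (1999), 2--7.
\bibitem{A2} J. Andersson, On a problem of Ramachandra and approximation of functions by Dirichlet polynomials with bounded coefficients, arXiv:1207.4624.
\bibitem{A3} J. Andersson, On generalized Hardy classes of Dirichlet series, arXiv:1207.5337.
\bibitem{A4} J. Andersson, On the Balasubramanian--Ramachandra method close to $\Re(s)=1$, arXiv:2008.03041.
\bibitem{BR} R. Balasubramanian and K. Ramachandra, Proof of some conjectures on the mean-value of Titchmarsh series II, \emph{Hardy--Ramanujan J.} 14 (1991), 1--20.
\bibitem{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.
\bibitem{H} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.
\bibitem{KV} A. A. Karatsuba and S. M. Voronin, \emph{The Riemann Zeta-Function}, de Gruyter, 1992.
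\bibitem{K1} P. Koosis, \emph{The Logarithmic Integral I}, Cambridge University Press, 1988.
\bibitem{K2} P. Koosis, \emph{The Logarithmic Integral II}, Cambridge University Press, 1992.
\bibitem{MS} V. Matsaev and M. Sodin, Asymptotics of the Fourier and Laplace transforms in weighted spaces of analytic functions, arXiv:math/0111037.
\bibitem{Mi} L. Miller, How violent are fast controls for Schr\"odinger and plate vibrations?, \emph{Arch. Ration. Mech. Anal.} 172 (2004), 429--456.
\bibitem{Ram} K. Ramachandra, On Riemann zeta-function and allied questions, \emph{Ast\'erisque} 209 (1992), 57--72.
\end{thebibliography}

\end{document}
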